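# The lift size at which CPM-LDPC codes attain the factorial distance bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** A binary code whose parity-check matrix is a $J\times L$ array of $P\times P$ circulant permutation matrices has minimum distance at most $(J+1)!$. Kasai proved that this bound is attained, explicitly for $P\approx((J+1)!)^{JL}$ and by random exponents for $P$ of order $L^{(J+1)!-2}$. We determine the exponent of $L$ in the least lift size up to an absolute additive constant: it lies between $\lfloor J/2\rfloor$ and $\lfloor J/2\rfloor+45$. We also prove the upper bound $O_J(L^{\max(3,J-1)})$ and give a closed-form construction with lift size $O_J(L^{2J-2})$. For $J\ge4$ and prime $P$, the threshold for random exponents is $P\asymp L^J$.

## 1. Introduction

Throughout, $2\le J<L$, $U=(J+1)!$ and $r=\lfloor J/2\rfloor$. An integer $J\times L$ matrix $E=(e_{j\ell})$ and a lift size $P$ define a binary code $C_P(E)$. Block $(j,\ell)$ of its parity-check matrix is the $P\times P$ circulant permutation matrix with shift $e_{j\ell}$. The minimum distance is at most $U$ (MacKay and Davey [2]; see also [3]). Define:

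- $P_{\min}(J,L)$, the least $P$ for which some $C_P(E)$ has distance $U$;
- $P_{\rm all}(J,L)$, the least $P_0$ for which a single integer matrix $E$ gives distance $U$ for every $P\ge P_0$.

### Previous results

For $J=2$ the problem is the classical one of finding Sidon sets modulo $P$, so $P_{\min}(2,L)=\Theta(L^2)$. Necessary conditions for attainment appear in [3, 4]. The best general results I know are due to Kasai [1].

- His main theorem uses $e_{j\ell}=U^{jL+\ell}$ to prove
$$P_{\rm all}(J,L)\le (U-2)U^{(J-1)L}(U^{L-1}-1)+1 .$$
- He shows that uniformly random exponents fail with probability $O_J(L^{U-2}/P)$. Hence $P_{\min}(J,L)=O_J(L^{U-2})$, which is $O(L^{22})$ for $J=3$ and $O(L^{118})$ for $J=4$.

Both results use the theorem of Draisma, Kahle and Wiersig [5] that minors are the shortest polynomials vanishing on matrices of bounded rank.

### New results

**Theorem 1.** For every fixed $J\ge2$, as $L\to\infty$,
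$$\lfloor L/r\rfloor^{\,r}\le P_{\min}(J,L)\le P_{\rm all}(J,L)\le L^{\,r+45+o(1)} .$$

For small $J$ the following upper bound is better. In particular, distances 24 and 120 are both attained with lift size $O(L^3)$.

**Theorem 2.** $P_{\rm all}(J,L)=O_J\big(L^{\max(3,\,J-1)}\big)$.

These two upper bounds use random choices. The next construction is in closed form.

**Theorem 3.** Let $a_1,\dots,a_L\in[0,M)$ be integers whose $L(L-1)$ differences $a_\ell-a_{\ell'}$, $\ell\ne\ell'$, are nonzero and distinct modulo $M$. Put
$$e_{j\ell}=M^{j-1}a_\ell\quad(1\le j<J),\qquad e_{J\ell}=0 .$$
Then $C_P(E)$ has distance $U$ for every $P\ge UM^{J-1}$.

Singer's difference sets [6] allow $M=q^2+q+1$ for any prime power $q\ge L-1$, so we can take $M<4L^2$. For $J=4$ and $L=5,8$, the resulting thresholds are $1{,}111{,}320$ and $22{,}223{,}160$. The corresponding thresholds in [1] are about $3.77\cdot10^{41}$ and $3.37\cdot10^{66}$.

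**Theorem 4.** Let $J\ge4$, let $P$ be prime, and choose the exponents independently and uniformly modulo $P$. The probability that the distance is less than $U$ is $\Theta_J(\min\{1,L^J/P\})$. It tends to $1$ when $P/L^J\to0$.

The constant 45 is not optimized, and the exact exponent for $J\ge3$ remains open.

### Method

The proofs in [1] exclude an individual linear relation among the exponents for every possible light codeword. We allow many such relations. The main step, Proposition 9, is a stability theorem. If no two terms of a minor coincide, then every codeword of nearly minimum weight is a shifted cofactor vector, even when the number of independent relations is linear in $J$. Keeping relations this rare costs a factor $L^{45}$ in the lift size. Keeping the terms of the minors distinct costs $L^{r+o(1)}$, which is optimal.

## 2. Arrays, the lower bound and the explicit construction

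Let $\Gamma$ be an abelian group, and write $X^u$, $u\in\Gamma$, for the monomials of $\mathbb F_2[\Gamma]$. An *array* is a matrix $E$ over $\Gamma$ with $k$ rows and a column set $S$ of size $s$. Put $z_{j\ell}=X^{e_{j\ell}}$. A *codeword* is a vector $c\in\mathbb F_2[\Gamma]^S$ such that
$$\sum_\ell z_{j\ell}c_\ell=0\quad\text{for every row }j .$$
Its *weight* is its total number of terms, which is always even. It *uses* column $\ell$ if $c_\ell\ne0$. A *shift* of $c$ is a vector $X^uc$. Let $d(E)$ be the least weight of a nonzero codeword. For $\Gamma=\mathbb Z/P$, this is the minimum distance of $C_P(E)$.

For a set $T$ of $k$ columns, let $\Delta_T$ be the corresponding maximal minor of $(z_{j\ell})$. For $|T|=k+1$, the *cofactor vector* $D_T$ has entry $\Delta_{T-\ell}$ at $\ell\in T$ and zero elsewhere. It is a codeword by Laplace expansion. Shifts of cofactor vectors are called *standard*.

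A *diagonal* of a square submatrix selects one entry in each of its rows and columns. A *collision* is a pair of distinct diagonals of one square submatrix with equal sums. If $E$ is collision-free, every $n\times n$ minor has exactly $n!$ terms, so standard codewords have weight $(k+1)!$. If in addition $\Gamma$ is torsion-free, then $\mathbb F_2[\Gamma]$ is a domain, and so

$$\text{every nonzero codeword uses at least }k+1\text{ columns.}\tag{1}$$

A matrix $q$ is *balanced* if all its row and column sums vanish. It is *short* if it is balanced, integral, and $\sum|q_{j\ell}|\le2U$. Put $\langle q,E\rangle=\sum q_{j\ell}e_{j\ell}$. A *short relation* of $E$ is a short $q$ with $\langle q,E\rangle=0$. A collision in a $J\times L$ array gives a nonzero short relation supported on at most $J$ columns.

### 2.1 The lower bound

The following lemma is essentially in [2, 3, 4].

**Lemma 5.** Every $J\times L$ array has $d(E)\le U$. The inequality is strict if $E$ has a collision.

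*Proof.* Choose a set $T$ of $J+1$ columns, containing a collision if there is one. A collision extends to a $J\times J$ submatrix within $T$, and two terms of that minor cancel. So we are done if $D_T\neq0$.

Otherwise, let $n<J$ be the largest size of a nonzero minor within $T$. Take an $n\times(n+1)$ submatrix within $T$ containing that minor. Its cofactor vector is nonzero and has weight at most $(n+1)!<U$. It satisfies all $J$ checks, because all $(n+1)$-minors within $T$ vanish. ∎

*Proof of the lower bound in Theorem 1.* Suppose $C_P(E)$ has distance $U$. Take disjoint column sets $S_1,\dots,S_r$ of size $\lfloor L/r\rfloor$. On their product consider the map
$$(\ell_1,\dots,\ell_r)\longmapsto\sum_{i=1}^r(e_{2i-1,\ell_i}-e_{2i,\ell_i})\pmod P .$$
If two distinct tuples $(\ell_i)$ and $(\ell_i')$ have the same image, then
$$\sum_{i:\,\ell_i\ne\ell_i'}(e_{2i-1,\ell_i}+e_{2i,\ell_i'})\equiv\sum_{i:\,\ell_i\ne\ell_i'}(e_{2i-1,\ell_i'}+e_{2i,\ell_i}).$$
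This is a collision, contrary to Lemma 5. So the map is injective and $P\ge\lfloor L/r\rfloor^r$. ∎

### 2.2 Lifting codewords

The next lemma is Kasai's spanning-tree argument [1].

**Lemma 6.** Let $\phi:\tilde\Gamma\to\Gamma$ be a homomorphism taking an array $\tilde E$ to $E$. Suppose every short relation of $E$ is a short relation of $\tilde E$. Let $c$ be a codeword of $E$ of weight $d(E)\le U$. Then $\tilde E$ has a codeword whose terms are mapped by $\phi$ bijectively onto the terms of a shift of $c$.

*Proof.* Write $(\ell,u)$ for the term $X^u$ of $c_\ell$. For each row $j$, the check equation lets us pair all the terms so that paired terms satisfy $u+e_{j\ell}=u'+e_{j\ell'}$. The pairs from all rows form a multigraph. Each of its components is a codeword, so by minimality it is connected.

Shift $c$ so that one term has exponent $0$, and lift that exponent to $0$. Lift the other exponents along a spanning tree, using the pairing equations for $\tilde E$. Any remaining edge closes a cycle of length at most $U$. Summing the pairing equations around this cycle gives a short relation of $E$. This relation holds for $\tilde E$, so the lifted exponents satisfy the equation of the remaining edge too. The lifted terms therefore cancel in pairs in every check. They are distinct because their images are distinct. ∎

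Suppose an integer $J\times L$ array has entries in $[0,N)$. Then $|\langle q,E\rangle|<UN$ for every short $q$. For $P\ge UN$, every short relation modulo $P$ therefore holds over $\mathbb Z$. Lemmas 5 and 6 give
$$d(E)=U\text{ over }\mathbb Z\quad\Longrightarrow\quad C_P(E)\text{ has distance }U\text{ for all }P\ge UN.\tag{2}$$

### 2.3 Pieces

The following decomposition adapts the expansion along one row used in [5]. Let $k\ge2$, fix a row $j$, and let $E'$ be $E$ without that row. Let $\Gamma'$ be a subgroup containing all entries of $E'$, and let $a_\ell$ be the class of $e_{j\ell}$ in $\Gamma/\Gamma'$.

Sort the terms of a codeword by the class of their exponent:
$$c=\sum_{g\in G}v_g,\qquad G\subseteq\Gamma/\Gamma',\quad v_g\ne0 .$$
We call $v_g$ the *piece* of *grade* $g$, and write $S_g$ for the set of columns it uses. Each piece is a codeword of $E'$. Check $j$ splits into the equations
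$$\sum_{(g,\ell):\ g+a_\ell=h}z_{j\ell}\,(v_g)_\ell=0\qquad(h\in\Gamma/\Gamma').\tag{3}$$
Hence every pair $(g,\ell)$ with $\ell\in S_g$ has a *partner*, meaning a different pair $(g',\ell')$ with $\ell'\in S_{g'}$ and
$$g'=g+a_\ell-a_{\ell'} .$$
Necessarily $\ell'\ne\ell$.

*Proof of Theorem 3.* Work over $\mathbb Z$. The base-$M$ digits of a diagonal sum determine the diagonal, so $E$ is collision-free. By (2) and Lemma 5, it suffices to prove $d(E)\ge(J+1)!$. We use induction on $J$, starting from the trivial case $J=1$.

Decompose a nonzero codeword using row 1 and $\Gamma'=M\mathbb Z$. The array $E'$ is $M$ times the array for $J-1$, and the exponents of each piece lie in one coset of $M\mathbb Z$. By induction, each piece has weight at least $J!$.

Fix a grade $g$. By (1) applied to $E'$, we have $|S_g|\ge J$. For each $\ell\in S_g$ choose a partner of $(g,\ell)$. By the hypothesis on differences, the grades $g+a_\ell-a_{\ell'}$ of these partners are distinct and different from $g$. So there are at least $J+1$ pieces, and the weight is at least $(J+1)!$. ∎

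## 3. Arrays with few relations

In this section $\Gamma$ is finitely generated and torsion-free, and $E$ is collision-free with $k\ge2$ rows. Thus $\mathbb F_2[\Gamma]$ is a Laurent polynomial ring and has unique factorization. A *relation* is a rational balanced matrix $q$ with $\langle q,E\rangle=0$ in $\Gamma\otimes\mathbb Q$. Let $\rho=\rho(E)$ be the dimension of the space of relations.

### 3.1 Divisibility of minors

For $f\neq0$, let $V(f)\subseteq\Gamma\otimes\mathbb Q$ be the span of the differences of its exponents. The Newton polytope of a product is the Minkowski sum of those of the factors. Hence, for $h\neq0$, we have $V(fh)=V(f)+V(h)$, and $fh$ has at least as many terms as the Newton polytope of $f$ has vertices.

For a subspace $V$, the *$V$-parts* of a polynomial are obtained by sorting its terms by cosets of $V$. If $f\mid F$ and $V(f)\subseteq V$, then $f$ divides every $V$-part of $F$.

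Differences of permutation matrices span the balanced square matrices. So for any minor $A$, the space $V(A)$ consists of the values $\langle q,E\rangle$ with $q$ balanced and supported on the submatrix of $A$.

**Lemma 7.**

(a) If $\rho<k-1$ and $\Delta_T\mid\Delta_{T'}$, then $T=T'$.

(b) Let $s=k+1$. Suppose either that $\rho=0$, or that $k\ge3$, $\rho=1$ and the nonzero relations have no zero column. Then every codeword is $hD_S$ for some $h\in\mathbb F_2[\Gamma]$, and $d(E)=(k+1)!$.

*Proof.* (a) We have $V(\Delta_T)\subseteq V(\Delta_{T'})$. So every balanced matrix supported on $T$ differs by a relation from one supported on $T'$. If $x\in T\setminus T'$, every zero-sum vector in $\mathbb Q^k$ is then column $x$ of some relation. This gives $\rho\ge k-1$.

(b) Over the fraction field, $D_S$ spans the kernel. For the first assertion it therefore suffices to show that any common divisor $f$ of the entries of $D_S$ is a unit.

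Take distinct columns $x,y$ and expand along column $x$:
$$\Delta_{S-y}=\sum_i z_{ix}M_i .$$
Put $V=V(\Delta_{S-x})$, which contains $V(f)$. The exponents of each summand lie in a single coset of $V$. Summands $i\ne i'$ can share a coset only if column $x$ of some relation is the difference of the unit vectors $i$ and $i'$. This happens for no pair if $\rho=0$, and for at most one pair if $\rho=1$. So some summand is itself a $V$-part, and $f\mid M_i$ for that $i$.

The subarray on $S-y$ has no nonzero relation. Within it, suppose $f$ divides an $n$-minor $A$ and an $(n-1)$-minor $A'$ inside $A$, where $n\ge2$. Two terms of $A$ lie in the same coset of $V(A')$ exactly when they use the same entries in the extra row and column. So the $V(A')$-parts of $A$ are monomial multiples of $A'$ and of the $(n-2)$-minors inside $A'$. Hence $f$ divides these $(n-2)$-minors. Starting from $\Delta_{S-y}$ and $M_i$ and descending, we find that $f$ divides the empty minor $1$.

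No nonzero relation is supported on $k$ columns. So the Newton polytope of each $\Delta_{S-\ell}$ is affinely isomorphic to the convex hull of the $k\times k$ permutation matrices, which has $k!$ vertices. Thus $h\Delta_{S-\ell}$ has at least $k!$ terms for $h\ne0$, and $d(E)=(k+1)!$. ∎

### 3.2 The number of pieces

Adding a constant to a row of $E$ does not change the codewords. Adding a constant to a column multiplies that component of every codeword by a fixed monomial. These operations preserve weights, relations, collisions and standardness.

Given a row $j$, use them to make one row of $E'$ and one column of $E$ zero. Let $\Gamma'$ consist of the elements of $\Gamma$ in the rational span of the entries of $E'$. We call the resulting pieces the *$j$-pieces*.

A *dependency* is a vector $\gamma\in\mathbb Q^S$ with $\sum\gamma_\ell=0$ and $\sum\gamma_\ell a_\ell=0$ in $(\Gamma/\Gamma')\otimes\mathbb Q$. Row $j$ of any relation is a dependency.

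Conversely, let $\gamma$ be a dependency. Then there is a rational matrix $q$ with row $j$ equal to $\gamma$ and $\langle q,E\rangle=0$. Adjust its entries in the zero column of $E$ to make its row sums vanish. Then adjust its entries in the zero row of $E'$ to make its column sums vanish. The result is a relation whose row $j$ is still $\gamma$. So the space of dependencies has dimension
$$t=\rho(E)-\rho(E')\le\rho.\tag{4}$$

**Lemma 8.** Suppose a codeword $c$ uses all $s$ columns, and let $m_j$ be its number of $j$-pieces. Then
$$\sum_j m_j\ge(k-1)s+(k+1)(1-\rho).$$

*Proof.* For each $j$, form a graph on $S$ by joining $\ell$ and $\ell'$ when $z_{j\ell}c_\ell$ and $z_{j\ell'}c_{\ell'}$ share a monomial. Let $\kappa_j$ be its number of components.

The signed incidence vectors of its edges span a space of dimension $s-\kappa_j$. By (4), the corresponding differences $a_\ell-a_{\ell'}$ span a space of dimension at least $s-\kappa_j-\rho$. Each of them is a difference of two grades. Therefore
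$$m_j-1\ge s-\kappa_j-\rho.\tag{5}$$

Give $\Gamma$ a translation-invariant total order, and let $u_\ell$ be the largest exponent in $c_\ell$. Consider one component of the $j$th graph. By check $j$, the maximum of $u_\ell+e_{j\ell}$ on this component is attained at two distinct columns $\ell,\ell'$. Form the matrix with $1$ at $(j,\ell)$, $-1$ at $(j,\ell')$ and zeros elsewhere. It satisfies
$$\langle q,E\rangle=-\sum_p u_p\sum_i q_{ip}.$$

We obtain $\sum_j\kappa_j$ such matrices, and their supports are disjoint. Any linear combination of them with zero column sums is a relation. Zero column sums impose at most $s-1$ linear conditions, so
$$\sum_j\kappa_j\le s-1+\rho .$$
Summing (5) over $j$ now proves the lemma. ∎

### 3.3 The stability theorem

**Proposition 9.** Suppose $43\rho\le k+1$, and put
$$\delta=\frac15\Big(1-\frac{43\rho}{k+1}\Big).$$
Then every nonzero codeword is standard or has weight at least $(1+\delta)(k+1)!$. In particular, every nonzero codeword has weight at least $(k+1)!$.

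*Proof.* We use induction on $k$.

**The case $k=2$.** Here $\rho=0$. Weights are even, so we must show that a nonzero codeword $c$ of weight at most 6 is standard. Discard the unused columns. Every piece has weight at least 2, so $m_1,m_2\le3$. Lemma 8 and (1) give $s=3$.

By Lemma 7(b), $c=hD_S$. Each component has at least two terms, and hence exactly two. So $V(h)$ lies in each of the three lines $V(\Delta_{S-\ell})$. These lines are distinct because $\rho=0$. Hence $h$ is a monomial.

**Step 1: setup for $k\ge3$.** If $\rho>0$, choose a row $j$ in which some relation is nonzero, so that $t\ge1$ in (4). If $\rho=0$, choose any row. In either case $43\rho(E')\le k$. So the induction hypothesis applies to $E'$, with
$$\delta'=\frac15\Big(1-\frac{43(\rho-t)}{k}\Big)\in\Big[0,\frac15\Big].$$
Lemma 7(a) also applies to $E'$, since $k/43<k-2$.

Put $b=6t$. We have $5(k+1)(\delta'-\delta)=5\delta'-1+43t$. This is zero if $t=0$, and at least $42t$ otherwise. Thus
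$$(k+1)(\delta'-\delta)\ge\tfrac75\,b.\tag{6}$$

Write $z_\ell=z_{j\ell}$, and use $\Delta'$ and $D'$ for the maximal minors and cofactor vectors of $E'$. Let $c$ be a nonzero codeword with $m$ $j$-pieces.

**Step 2: neighbours.** Call a column *free* if it occurs equally often as an index on the two sides of every identity
$$a_{\ell_1}+\dots+a_{\ell_n}=a_{p_1}+\dots+a_{p_n}\qquad(n\le3).$$
Each such identity is a dependency supported on at most six columns. At most $t$ of them span all the others. So at most $b$ columns are not free.

For a free column $\ell\in S_g$, let $N(g,\ell)$ be the set of grades of the partners of $(g,\ell)$. This set is nonempty. It does not contain $g$, since that would give $a_\ell=a_{\ell'}$ with $\ell'\ne\ell$. For distinct free $\ell,p\in S_g$, the sets $N(g,\ell)$ and $N(g,p)$ are disjoint. Indeed, a common element would give $a_\ell+a_{p'}=a_p+a_{\ell'}$ with $\ell\notin\{p,\ell'\}$.

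By (1), $S_g$ contains at least $k-b$ free columns. We conclude that
$$\text{every nonzero codeword has at least }k+1-b\text{ pieces.}\tag{7}$$
Write $m=k+1-b+\xi$, where $\xi\ge0$.

Call $g'$ a *neighbour* of $g$ if it lies in some $N(g,\ell)$. Call it a *sole neighbour* if $N(g,\ell)=\{g'\}$ for some $\ell$. For fixed $g$, we have at least $k-b$ disjoint nonempty sets inside the $k-b+\xi$ other grades. At least $k-b-\xi$ of these sets are singletons. So, among the grades other than $g$:

- all but at most $\xi$ are neighbours of $g$;
- all but at most $2\xi$ are sole neighbours of $g$.

**Step 3: adjacent standard pieces fit together.** Suppose $N(g,\ell)=\{g'\}$ and both pieces are standard for $E'$, say $v_g=X^uD'_{S_g}$ and $v_{g'}=X^{u'}D'_{S_{g'}}$. Equation (3) reads
$$z_\ell X^u\Delta'_{S_g-\ell}=X^{u'}\sum_{\ell'}z_{\ell'}\Delta'_{S_{g'}-\ell'},$$
where the sum is over the partners $(g',\ell')$ of $(g,\ell)$.

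The sum is part of the expansion of $\Delta_{S_{g'}}$ along row $j$. Since $E$ is collision-free, no terms cancel in it. The left side and each summand have $(k-1)!$ terms. So there is exactly one partner $(g',\ell')$, and Lemma 7(a) gives
$$S_g-\ell=S_{g'}-\ell',\qquad z_\ell X^u=z_{\ell'}X^{u'}.\tag{8}$$

**Step 4: if more than $6\xi+b$ pieces are standard, then $c$ is standard.** Let $\mu>6\xi+b$ be the number of standard pieces, and let $v_{g_0}$ be one of them. We first find a sole neighbour $g_1$ of $g_0$ whose piece is standard.

If $\xi+b>0$, then $\mu>2\xi+1$, and Step 2 supplies $g_1$.

Suppose instead that $\xi=b=0$. Then $\rho=0$ and all columns are free. By Step 2, every piece uses exactly $k$ columns and every $N(g,\ell)$ is a singleton. Partners are unique because the $a_\ell$ are distinct. Take any $x\in S_{g_0}$, and let $(g_1,y)$ be the partner of $(g_0,x)$. Lemma 7(b) gives $v_{g_1}=hD'_{S_{g_1}}$. By (3), $h\Delta'_{S_{g_1}-y}$ is a monomial multiple of $\Delta'_{S_{g_0}-x}$. By Lemma 7(a) the two minors coincide. So $h$ is a monomial and $v_{g_1}$ is standard.

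In both cases, write $N(g_0,x)=\{g_1\}$ with $x$ free, and let $(g_1,y)$ be the partner of $(g_0,x)$. By (8), the set $T=S_{g_0}\cup\{y\}$ has $k+1$ elements. Expansion along row $j$ gives
$$D_T=\sum_{\ell\in T}w_\ell,\qquad w_\ell=z_\ell D'_{T-\ell},$$
and $w_\ell$ has grade $a_\ell$. By (8), we may shift $c$ so that
$$v_{g_0}=w_y,\quad v_{g_1}=w_x,\qquad g_0=a_y,\quad g_1=a_x .$$

Let $Z$ be the set of grades other than $g_0,g_1$ that fail to be a neighbour of $g_0$ or fail to be a sole neighbour of $g_1$. By Step 2, $|Z|\le3\xi$.

Take a grade $g\notin Z\cup\{g_0,g_1\}$, say $g\in N(g_0,\ell)$ and $N(g_1,p)=\{g\}$. Then $\ell\in T-y$ is free, and $\ell\ne x$ because $g\neq g_1$. Let $(g,\ell')$ and $(g,p')$ be partners of $(g_0,\ell)$ and $(g_1,p)$, respectively. Comparing the two expressions for $g$ gives
$$a_y+a_\ell+a_{p'}=a_x+a_p+a_{\ell'} .$$
The free column $\ell$ must occur on the right, so $p=\ell$. The free column $x$ must occur on the left, so $p'=x$. Therefore
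$$g=a_x+a_p-a_{p'}=a_\ell .$$
If $v_g$ is standard, then (8) applied to $(g_1,\ell)$ also gives $v_g=w_\ell$.

Let $Y$ be the set of $\ell\in T$ for which $w_\ell$ is a piece of $c$. We have shown that $|Y|\ge\mu-|Z|$, and that every grade of $c$ outside $Z$ is $a_\ell$ for some $\ell\in T$. The pieces indexed by $Y$ cancel in the codeword $c+D_T$. So all grades of $c+D_T$ lie in $Z\cup\{a_\ell:\ell\in T\setminus Y\}$. Their number is at most
$$|Z|+k+1-|Y|\le k+1+6\xi-\mu<k+1-b .$$
By (7), $c+D_T=0$. This completes Step 4.

**Step 5: the weight.** Suppose $c$ is not standard. By Step 4, at most $6\xi+b$ pieces are standard, and each of these has weight $k!$. By induction, every other piece has weight at least $(1+\delta')k!$. Using $0\le\delta'\le1/5$ and then (6), we get
$$\begin{aligned}
\frac{\operatorname{wt}(c)}{k!}&\ge(1+\delta')(k+1-b+\xi)-\delta'(6\xi+b)\\
&=(1+\delta')(k+1)+(1-5\delta')\xi-(1+2\delta')b\\
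&\ge(1+\delta')(k+1)-\tfrac75b\\
&\ge(1+\delta)(k+1).
\end{aligned}$$
This completes the induction. ∎

## 4. A criterion for attaining the bound

Let $C$ be a positive integer. Call a $J\times L$ array *$C$-sparse* if the following holds for every set of $s$ columns with $2\le s\le U$: the short relations supported on these columns span a rational space of dimension less than $(s-1)/C$.

**Proposition 10.** Let $E$ be a $J\times L$ array over $\Gamma$, where $\Gamma=\mathbb Z$, or $\Gamma=\mathbb Z/P$ for a prime $P$ that is large in terms of $J$. Then $d(E)=U$ in each of the following cases:

(a) $E$ is collision-free and $C$-sparse with $C=45$;

(b) $E$ is $C$-sparse with $C=\max(3,J-1)$.

*Proof.* In case (b), no nonzero short relation is supported on $J$ columns. So $E$ is collision-free in both cases.

Suppose $d(E)<U$. Let $k\le J$ be least such that some $k$ rows of $E$ have a nonzero codeword of weight less than $(k+1)!$. Then $k\ge2$, since weights are even. Take a minimum-weight nonzero codeword $c$ of these rows. Let $F$ be the subarray on these rows and the $s<U$ columns that $c$ uses.

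Let $Q$ be the rational span of the short relations of $F$, and put $\rho=\dim Q$. Define the torsion-free group
$$\tilde\Gamma=\mathbb Z^{k\times s}/(Q\cap\mathbb Z^{k\times s}).$$
Let $\tilde F$ be the array whose $(j,\ell)$ entry is the class of the $(j,\ell)$ matrix unit. Its space of relations is exactly $Q$.

The short relations of $F$ generate a subgroup of finite index in $Q\cap\mathbb Z^{k\times s}$. This index is bounded in terms of $J$, because there are only finitely many short matrices of size at most $J\times U$. By the assumption on $\Gamma$, the map $q\mapsto\langle q,F\rangle$ therefore vanishes on $Q\cap\mathbb Z^{k\times s}$. It induces a homomorphism $\tilde\Gamma\to\Gamma$ taking $\tilde F$ to $F$. In particular, $\tilde F$ is collision-free.

Lemma 6 lifts $c$ to a codeword $\tilde c$ of $\tilde F$ of the same weight, using all $s$ columns. By (1), $s\ge k+1$. Sparsity gives
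$$C\rho\le s-2.\tag{9}$$

Every $j$-piece of $\tilde c$ maps without cancellation to a nonzero codeword of $k-1$ rows of $E$. By the minimality of $k$, it has weight at least $k!$. Hence $m_j\le k$ for every $j$. Lemma 8 then gives $k^2\ge(k-1)s+(k+1)(1-\rho)$, that is,
$$(k-1)(s-k)<(k+1)\rho .$$
For $k=2$ this contradicts (9). So $k\ge3$, and the last inequality implies
$$k+1\le s\le k+2\rho-1.\tag{10}$$
In particular $\rho\ge1$. Combining (9) and (10),
$$(C-2)\rho\le k-3.\tag{11}$$

In case (a), (11) gives $43\rho\le k-3$. Proposition 9 then gives $\operatorname{wt}(\tilde c)\ge(k+1)!$, a contradiction.

In case (b), $C-2\ge\max(1,k-3)$. So (11) forces $\rho=1$, and (10) gives $s=k+1$. The short relation spanning $Q$ has no zero column, since it cannot be supported on $k\le J$ columns. Lemma 7(b) gives the same contradiction. ∎

## 5. Constructions

**Lemma 11.** For every positive integer $C$, there is a $C$-sparse integer $J\times L$ array with entries in $[0,N)$, where $N=O_{J,C}(L^C)$.

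*Proof.* Let $N=AL^C$ for an integer $A\ge1$. Choose a $J\times2L$ array with independent uniform entries in $[0,N)$.

A set of $s$ columns, $2\le s\le U$, violates sparsity only if it supports $\rho=\lceil(s-1)/C\rceil$ linearly independent short relations. There are $O_J(1)$ choices for these matrices. Each choice consists of relations with probability at most
$$N^{-\rho}\le A^{-1}L^{1-s}.$$
So the expected number of violating sets is $O_J(L/A)$, which is at most $L$ for a large constant $A$. Take an array with at most $L$ violating sets, delete one column from each, and keep $L$ of the remaining columns. ∎

*Proof of Theorem 2.* Combine Lemma 11, Proposition 10(b) and (2). ∎

The next lemma matches the exponent in the counting bound of Section 2.1. It uses Behrend's construction [7], a digit-by-digit argument as in Ruzsa [8], and the standard intersection of random translates. Wei, Zhang and Ge [9] treated the equations arising from a single cycle, using rapidly growing coefficients. We choose the coefficients by the Chinese remainder theorem and treat permutations with any number of cycles.

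**Lemma 12.** For every $\varepsilon>0$, there is a collision-free $J\times L$ array of nonnegative integers of size $O_{J,\varepsilon}(L^{r+\varepsilon})$.

*Proof.* Fix a small $\theta>0$. For every large $p$ there is a set of integers $A_p\subseteq[0,p/J)$ with $|A_p|\ge p^{1-\theta}$ in which each equation
$$y_1+\dots+y_{n-1}=(n-1)y_n\qquad(2\le n\le J)\tag{12}$$
has only constant solutions. To see this, take at least $h^{D-2}/D$ points of $\{0,\dots,h-1\}^D$ on one sphere centred at the origin, and read them as integers in base $Jh$. There are no carries in (12), so strict convexity forces the points in a solution to coincide. It remains to take $D>2/\theta$ and $h=\lfloor(p/J)^{1/D}/J\rfloor$.

*The coefficients.* Choose distinct large primes $p_\sigma$, one for each nonidentity permutation $\sigma$ of $\{1,\dots,J\}$. Each $\sigma$ has at most $r$ cycles of length at least two. Number these cycles.

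By the Chinese remainder theorem, there are vectors $\lambda_1,\dots,\lambda_J\in\mathbb Z_{\ge0}^r$ with the following property for every $\sigma$. If $(j_1\,j_2\cdots j_n)$ is the $i$th cycle of $\sigma$, then the $i$th coordinates satisfy, modulo $p_\sigma$,
$$\lambda^{(i)}_{j_\nu}\equiv \nu\quad(1\le \nu\le n),\qquad \lambda_j^{(i)}\equiv0\quad(j\notin\{j_1,\dots,j_n\}).$$
These vectors depend only on $J$ and $\theta$.

*One permutation.* Fix $\sigma$ and write $p=p_\sigma$. Let $Y_\sigma$ be the set of integers in $[0,p^H)$ whose $H$ base-$p$ digits all lie in $A_p$. We claim that every solution in $Y_\sigma$ of
$$\sum_{j=1}^J(\lambda_{\sigma(j)}-\lambda_j)\,y_j=0\tag{13}$$
is constant on each cycle of $\sigma$.

Modulo $p$, coordinate $i$ of (13) reads
$$y_{j_1}+\dots+y_{j_{n-1}}\equiv(n-1)y_{j_n}.$$
The lowest digits are less than $p/J$, so they satisfy this as an equality. By the choice of $A_p$, they are constant on every cycle. The coefficients of (13) sum to zero on every cycle, including the fixed points. So we may subtract the lowest digits and divide by $p$, obtaining another solution of (13). Repeating this for all $H$ digits proves the claim.

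*All permutations.* Given $N$, take for each $\sigma$ the least $H$ with $p_\sigma^H\ge N$. Choose independent uniform integers $\tau_\sigma\in[-p_\sigma^H,p_\sigma^H)$. For every integer $x\in[0,N)$,
$$\Pr[x+\tau_\sigma\in Y_\sigma]=\frac{|Y_\sigma|}{2p_\sigma^H}\ge\tfrac12(p_\sigma N)^{-\theta}.$$
So there is a set $Y\subseteq[0,N)$ of size $\Omega_{J,\theta}(N^{1-J!\theta})$ that has a translate inside every $Y_\sigma$. The equations (13) are translation-invariant. Hence none of them has a solution in distinct elements of $Y$.

*The array.* Choose $N=O_{J,\theta}(L^{1/(1-J!\theta)})$ so that $Y$ contains distinct elements $x_1,\dots,x_L$. Consider the array over $\mathbb Z^r$ with entries $x_\ell\lambda_j$. A collision would extend to a $J\times J$ submatrix, and would then give a solution of some equation (13) in distinct elements of $Y$. So this array is collision-free.

All coordinates of all diagonal sums lie in $[0,K)$ for some integer $K=O_{J,\theta}(N)$. Reading vectors as integers in base $K$ therefore creates no collision. The resulting entries are less than $K^r$, which is $O_{J,\varepsilon}(L^{r+\varepsilon})$ when $\theta$ is small enough. ∎

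*Proof of the upper bound in Theorem 1.* By Lemma 11, take a 45-sparse array $E_1$ with entries in $[0,N_1)$, where $N_1=O_J(L^{45})$. Take $E_2$ from Lemma 12, and put
$$E=E_1+UN_1E_2 .$$
For short $q$ we have $|\langle q,E_1\rangle|<UN_1$. So every short relation of $E$ is a short relation of both $E_1$ and $E_2$. Hence $E$ is 45-sparse and collision-free.

Proposition 10(a) gives $d(E)=U$ over $\mathbb Z$. The entries of $E$ are nonnegative and $O_{J,\varepsilon}(L^{r+45+\varepsilon})$. Since $\varepsilon>0$ is arbitrary, (2) completes the proof. ∎

## 6. Random exponents

*Proof of Theorem 4.* For the upper bound we may assume that $P\ge L^J$ and that $P$ is large in terms of $J$. Then rationally independent short matrices supported on a common set of at most $U$ columns remain independent modulo $P$.

Suppose the distance is less than $U$. By Proposition 10(b), some set of $s$ columns, $2\le s\le U$, supports $\rho=\lceil(s-1)/(J-1)\rceil$ independent short relations. Here $s\le(J-1)\rho+1\le J\rho$. For each $s$, the union bound gives probability
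$$O_J(L^sP^{-\rho})=O_J\big((L^J/P)^\rho\big)=O_J(L^J/P).$$
Summing over $s\le U$ proves the upper bound.

For the lower bound, fix for each set of $J$ columns two diagonals that differ in every column. Their sums agree with probability $1/P$. The linear forms belonging to different column sets have different supports modulo $P$, so these events are pairwise independent.

The number $W$ of these events that occur has mean $\mu=\binom LJ/P$ and variance at most $\mu$. By Lemma 5 and the Cauchy–Schwarz inequality,
$$\Pr[d(E)<U]\ge\Pr[W>0]\ge\frac{\mu^2}{\mathbb E W^2}\ge\frac{\mu}{1+\mu}.$$
This is $\Omega_J(\min\{1,L^J/P\})$, and it tends to $1$ when $P/L^J\to0$. ∎
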